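\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, amscd}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Ub}{\overline{U^+}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

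\title[A Carath\'eodory theorem for H\'enon maps]{A Carath\'eodory theorem for complex H\'enon maps and their discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The escaping set $U^+$ of a complex H\'enon map of degree $d$ is the quotient of $(\C-\overline{\D})\times\C$ by a discrete group $\Gamma\simeq\Z[1/d]/\Z$. For small perturbations of certain quadratic polynomials, R.~Tanase extended this description to $\s^1\times\C$ and obtained a model for the Julia set $J^+=\partial U^+$. We find all dissipative H\'enon maps, of every degree, for which the covering map and the lifted dynamics extend to $\s^1\times\C$. They are exactly the maps whose Julia set $J$ is connected and has a dominated splitting. Whenever the extension exists, it is unique, $\Gamma$ acts properly discontinuously on $\s^1\times\C$, and $J^+$ is a finite-to-one quotient of the $3$-manifold $(\s^1\times\C)/\Gamma$. This applies in particular to every dissipative hyperbolic H\'enon map with connected Julia set.
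\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A connected polynomial Julia set is often best understood from the outside. If it is locally connected, the Riemann map of the basin of infinity extends to the unit circle and displays the Julia set as a quotient of the circle. It is natural to ask when the same approach succeeds for complex H\'enon maps, which by \cite{FM} account for all polynomial automorphisms of $\C^2$ with nontrivial dynamics.

Let $H$ be a H\'enon map of degree $d$ and Jacobian $a$, and let $U^+$ be its escaping set. J.~Hubbard and R.~Oberste-Vorth \cite{HOV} showed that $U^+$ is covered by $(\C-\overline\D)\times\C$, with deck group $\Gamma\simeq\Z[1/d]/\Z$. R.~Tanase \cite{T} studied this covering at the boundary for $H(x,y)=(p(x)-ay,x)$, where $p$ is a hyperbolic quadratic polynomial with connected Julia set and $0<|a|<a_0(p)$. She found coordinates in which the covering map and the lift of $H$ extend to $\s^1\times\C$. She then proved that $\Gamma$ acts properly discontinuously there, and obtained $J^+=\partial U^+$ as a quotient of the manifold $\M=(\s^1\times\C)/\Gamma$. She also treated semi-parabolic perturbations of quadratic polynomials with a parabolic fixed point.

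The smallness of $a$ enters her proof twice: in the description of the critical locus from \cite{LR}, which provides the coordinates, and in the growth estimates for the group. Two questions are raised in \cite{T}. Does the model persist throughout the hyperbolic components that contain these maps? Is the boundary action always properly discontinuous?

We answer both questions affirmatively for dissipative maps, and we find the exact range of the model. Call the coordinates a \emph{Carath\'eodory trivialization} if the covering map and the lift of $H$ extend to $\s^1\times\C$ (Definition \ref{def:cara}). Theorem \ref{thm:main1} states that, for every degree and every $0<|a|<1$, \emph{a Carath\'eodory trivialization exists if and only if the Julia set $J$ is connected and has a dominated splitting}, and that it is then essentially unique. By Theorem \ref{thm:main2}, the action of $\Gamma$ in such a trivialization is always properly discontinuous, and the projection $\M\to J^+$ is proper, surjective and boundedly finite-to-one. Theorem \ref{thm:main3} describes the identifications in terms of external rays. The map need not be related to any one-dimensional polynomial. We do not consider the case $|a|\ge1$.

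Sections \ref{sec:dom}--\ref{sec:triv} construct the trivialization. The critical locus is not used. Instead, we normalize each fiber by averaging over a Cantor set of points of $J^-$. Sections \ref{sec:alpha} and \ref{sec:group} start from an arbitrary Carath\'eodory trivialization. A comparison of Jacobians forces the fibers to be contracted, and this leads to domination and connectivity. Proper discontinuity comes from a separation property of external rays (Lemma \ref{lem:sep}).

Several intermediate steps have close predecessors. For hyperbolic maps with connected $J$, E.~Bedford and J.~Smillie \cite{BS7} proved that $U^+\cup J^+$ is laminated, that rays land in a finite-to-one manner, and that the solenoid map $\Phi$ is a finite covering. P.~Mummert \cite{Mu} showed that $\Phi$ is injective for hyperbolic deformations of one-dimensional maps. M.~Lyubich and H.~Peters \cite{LP2} described the maps with a dominated splitting and $|a|<d^{-2}$, by adapting a method of Ma\~n\'e \cite{Ma,ST}. Our Section \ref{sec:dom} follows the same method. These results do not cover our hypotheses, so we prove the versions that we need. Other work on the Hubbard--Oberste-Vorth covering, such as \cite{BRT,BV}, concerns the analytic structure of the open set $U^+$.

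\section{Preliminaries}\label{sec:prelim}

A \emph{H\'enon map} is a finite composition of maps $(x,y)\mapsto(p_j(x)-a_jy,x)$, where $p_j$ is monic of degree $d_j\ge2$ and $a_j\neq0$. Its degree is $d=\prod d_j$ and its Jacobian is $a=\prod a_j$. Throughout the paper $H$ is \emph{dissipative}, that is, $|a|<1$. We write $\E=\C-\overline\D$, $\Eb=\C-\D$, $\HH=\{\re t>0\}$ and $\D_r=\{|\zeta|<r\}$.

The following facts are standard \cite{FM,BS1,HOV}. Let $K^\pm$ be the sets of points with bounded forward and backward orbits, and put
\[
U^\pm=\C^2-K^\pm,\quad J^\pm=\partial K^\pm,\quad K=K^+\cap K^-,\quad J=J^+\cap J^-.
\]
Dissipativity gives $K^-=J^-$. Each iterate of $H$ has finitely many fixed points. The Green functions $G^\pm\ge0$ are continuous and plurisubharmonic, vanish exactly on $K^\pm$, are pluriharmonic on $U^\pm$, and satisfy $G^\pm\circ H=d^{\pm1}G^\pm$. The function $\max(G^+,G^-)$ is proper. Hence a point of $\Ub=U^+\cup J^+$ is close to $J$ when both Green functions are small there. We call $G^+(y)$ the \emph{potential} of $y$.

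On the region $V^+=\{|x|\ge\max(|y|,R)\}$, for $R$ large, there is a holomorphic B\"ottcher function $\varphi^+$ with $\log|\varphi^+|=G^+$ and $\varphi^+\circ H=(\varphi^+)^d$. Every compact subset of $U^+$ is mapped into $V^+$ by all high iterates of $H$.

\begin{defn}
A compact invariant set has a \emph{dominated splitting} if it carries continuous invariant complex line fields $E^s,E^c$ such that
\[
\|DH^n|_{E^s}\|\le C\theta^n\|DH^n|_{E^c}\|\qquad(n\ge0)
\]
at each of its points, for some $C>0$ and $0<\theta<1$. The map $H$ is \emph{hyperbolic} if $J$ is a hyperbolic set. In that case $J$ has a dominated splitting.
\end{defn}

Put $X=J^-\cap U^+$.

\begin{thm}[Bedford, Smillie {\cite[Theorems 0.1, 0.2, 2.1, Proposition 2.7]{BS6}}]\label{thm:BS}
The set $J$ is connected if and only if, for some saddle periodic point $q$, some component of $W^u(q)\cap U^+$ is simply connected. In that case:
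\begin{itemize}
\item[(a)] $\varphi^+$ extends continuously to $X$, with $\varphi^+\circ H=(\varphi^+)^d$.
\item[(b)] $X$ has a Riemann surface lamination which is locally a product over $\E$, and $\varphi^+$ restricts to a holomorphic universal covering of $\E$ on each leaf.
\item[(c)] Each leaf is dense in $X$, and the components of $W^u(q)\cap U^+$ are leaves.
\end{itemize}
\end{thm}

Suppose that $J$ is connected. For $x\in X$ and $\re t>-G^+(x)$, lifting by (b) defines a point $T_tx\in X$ with $T_0x=x$ and $\varphi^+(T_tx)=e^t\varphi^+(x)$. It is continuous in $(t,x)$ and holomorphic in $t$, and $H\circ T_t=T_{dt}\circ H$. Real values of $t$ trace out the \emph{external ray} of $x$. We say that \emph{rays land uniformly} if the part of a ray with potential at most $\tau$ has diameter tending to $0$ with $\tau$, uniformly over all rays.

Consider the solenoid
\[
\Sb=\{s=(s_0,s_{-1},s_{-2},\dots):\ s_{-j}\in\Eb,\ s_{-j-1}^d=s_{-j}\}.
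\]
It is the union of the connected sets $\Sigma_+=\{|s_0|>1\}$ and $\Sigma_0=\{|s_0|=1\}$. It carries the homeomorphism $\sigma(s)=(s_0^d,s_0,s_{-1},\dots)$ and the translations $(T_ts)_{-j}=e^{t/d^j}s_{-j}$. The \emph{solenoid map}
\[
\Phi:X\to\Sigma_+,\qquad \Phi(x)_{-j}=\varphi^+(H^{-j}x),
\]
is continuous and proper, commutes with $T_t$, and satisfies $\Phi\circ H=\sigma\circ\Phi$. It is onto, because translation orbits are dense in $\Sigma_+$.

\section{The covering space of $U^+$ and its extensions}\label{sec:cover}

The next theorem is due to Hubbard and Oberste-Vorth \cite{HOV}. See also \cite[Chapter 7]{MNTU}, and \cite[Section 2]{BV} for compositions.

\begin{thm}\label{thm:HOV}
There are a polynomial $Q$ and a regular holomorphic covering $\pi_0:\E\times\C\to U^+$ with $G^+\circ\pi_0(\xi,z)=\log|\xi|$, such that $H$ lifts to
\[
\Ht(\xi,z)=\left(\xi^d,\ \frac ad\,z+Q(\xi)\right).
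\]
The deck group $\Gamma$ has one element $\gamma_\omega$ for each root of unity $\omega$ whose order divides a power of $d$. It multiplies $\xi$ by $\omega$, and it is determined by
\begin{equation}\label{eq:deck}
\Ht^k\circ\gamma_\omega=\Ht^k\qquad\text{whenever }\omega^{d^k}=1.
\end{equation}
Over $V^+$ there is a continuous section $y\mapsto\tilde y$ with first coordinate $\varphi^+(y)$.
\end{thm}

It follows that $\Ht\circ\gamma_\omega=\gamma_{\omega^d}\circ\Ht$. If $J$ is connected, each $x\in X$ also has exactly one preimage $\tilde x$ with first coordinate $\varphi^+(x)$. We have $\Ht^n\tilde x=\widetilde{H^nx}$, so $\tilde x$ depends continuously on $x$.

From now on, the \emph{leaves} of $U^+$ are the injectively immersed lines $\pi_0(\{\xi\}\times\C)$. Let $\mathcal E_y$ be the tangent line to the leaf at $y$. Let $\exp_y$ be the biholomorphism from $\mathcal E_y$ onto the leaf which sends $0$ to $y$ and is tangent to the identity. Then
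\begin{equation}\label{eq:exp}
H\circ\exp_y=\exp_{Hy}\circ DH,\qquad \exp_y(v+w)=\exp_{\exp_yv}\big((D_v\exp_y)w\big).
\end{equation}
For $y,y'$ on the same leaf, we call $\Delta(y,y')=\|\exp_y^{-1}y'\|$ the \emph{affine distance} from $y$ to $y'$.

A \emph{trivialization} is a choice of coordinates
\begin{equation}\label{eq:triv}
\pi(\xi,z)=\pi_0\big(\xi,\,u(\xi)z+b(\xi)\big),
\end{equation}
where $u:\E\to\C^*$ and $b:\E\to\C$ are holomorphic. We keep the names $\Ht$ and $\gamma_\omega$ in the new coordinates, so that
\begin{equation}\label{eq:alpha}
\Ht(\xi,z)=\big(\xi^d,\,\alpha(\xi)z+\beta(\xi)\big),\qquad \alpha(\xi)=\frac ad\cdot\frac{u(\xi)}{u(\xi^d)}.
\end{equation}

\begin{defn}\label{def:cara}
A trivialization is a \emph{Carath\'eodory trivialization} if $\pi$, $\alpha$ and $\beta$ extend to continuous maps $\pi:\Eb\times\C\to\C^2$, $\alpha:\Eb\to\C^*$ and $\beta:\Eb\to\C$.
\end{defn}

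In that case \eqref{eq:deck} extends each $\gamma_\omega$ to a homeomorphism of $\Eb\times\C$ which is affine on fibers. The relations $\pi\circ\Ht=H\circ\pi$ and $\pi\circ\gamma_\omega=\pi$ persist, the maps $\pi_\xi=\pi(\xi,\cdot)$ are entire, and $\pi(\s^1\times\C)\subset J^+$. The Trivialization Lemma of \cite{T} produces coordinates of this kind. Our definition does not require $\pi$ to cover $J^+$ or to be injective on fibers. Both properties will turn out to be automatic.

\section{Dominated splitting and the landing of rays}\label{sec:dom}

In this section $J$ is connected and has a dominated splitting. Since $|a|<1$, the field $E^s$ is uniformly contracted. Extend $E^s$ and $E^c$ continuously to a neighborhood of $J$. The standard cone construction gives narrow cone fields around them, whose vectors we call \emph{vertical} and \emph{horizontal} respectively. It also gives $r_0>0$ such that the following hold along every piece of orbit in the $10r_0$-neighborhood $\mathcal N$ of $J$.
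\begin{itemize}
\item[(C1)] $DH$ maps horizontal cones strictly into horizontal cones. $DH^{-1}$ maps vertical cones strictly into vertical cones, and its iterates expand vertical vectors exponentially.
\item[(C2)] A vector that is not vertical becomes horizontal after a bounded number of steps. A vector that stays vertical becomes exponentially small compared with the images of a horizontal vector.
\end{itemize}
For small $r_0$ these properties survive when the base points of the cones are moved by at most $4r_0$. They also hold for the chords $H^ny'-H^ny$ between pieces of orbits that stay $4r_0$-close. We are free to decrease $r_0$.

Let $\pr_y:\C^2\to\C$ be an affine map which vanishes at $y$, is constant along $E^s_y$ and is isometric along $E^c_y$. We may assume that it changes the length of horizontal vectors based within $4r_0$ of $y$ by a factor between $1/2$ and $2$. A \emph{horizontal graph} of radius $r\le r_0$ at $y$ is a holomorphic map $c:\D_r\to\C^2$ with horizontal tangents, $c(0)=y$ and $\pr_y\circ c=\mathrm{id}$. Vertical graphs are defined symmetrically. A \emph{flat disk} of radius $r$ at $y$ is a map $\zeta\mapsto y+\zeta v$ on $\D_r$, where $v$ is a horizontal unit vector. Transversality of the cones gives a constant $L\ge1$ with the following property.
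\begin{itemize}
\item[(C3)] If $L\|y-y'\|<r\le r_0$, then a horizontal graph or flat disk of radius $r$ at $y$ meets every vertical graph of radius $r_0$ at $y'$, at a parameter $|\zeta|\le L\|y-y'\|$.
\end{itemize}

\begin{lemma}\label{lem:vertical}
After decreasing $r_0$, the line $\mathcal E_y$ is vertical for all $y\in U^+\cap\mathcal N$.
\end{lemma}

\begin{proof}
Choose $\tau>0$ with $\Ub\cap\{G^+\le d\tau,\ G^-\le\tau\}\subset\mathcal N$, and let $Y=X\cap\{\tau\le G^+\le d\tau\}$. For $x$ in the compact set $Y$, the vector $v_x=\partial_tT_tx|_{t=0}$ is transverse to $\mathcal E_x$. Its backward iterates are uniformly bounded, by the Cauchy estimates. Write a unit vector of $E^s_x$ as $w+cv_x$, with $w\in\mathcal E_x$ and $c$ bounded. By (C1) there is $n$, independent of $x$, such that $DH^{-n}w$ lies in the interior of the vertical cone. Thus $\mathcal E$ is vertical on a neighborhood $Y'$ of $H^{-n}Y$.

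Let $y\in U^+$ be very close to $J$. Its orbit stays in $\mathcal N$ until the potential enters $[d^{-n}\tau,d^{1-n}\tau]$. At that moment it lies in $Y'$, because $G^-$ is small. Now apply (C1).
\end{proof}

Let $y\in U^+$ be within $5r_0$ of $J$. Its leaf lies in a level set of $G^+$, which is closed in $\C^2$ and on which the foliation is nonsingular. By Lemma \ref{lem:vertical} and path lifting, the leaf contains a vertical graph of radius $r_0$ at $y$. We call it the \emph{plaque} of $y$.

\begin{prop}\label{prop:lam}
The line field $\mathcal E$ and the map $(y,w)\mapsto\exp_yw$ extend continuously over $\Ub$, and $\mathcal E=E^s$ on $J$. Each $\exp_y$ is an injective holomorphic immersion, and \eqref{eq:exp} holds on $\Ub$.
\end{prop}

\begin{proof}
For $y\in U^+$ near $J$, apply Koebe's $1/4$-theorem to the plaque followed by $\exp_y^{-1}$. It shows that $\exp_y$ maps the disk of radius $r_0/8$ into the plaque.

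Let $y_i\in U^+$ tend to $y\in J^+$, and let unit vectors $v_i\in\mathcal E_{y_i}$ tend to $v$. The orbit of $y$ approaches $J$, so $DH^nv$ is vertical for all large $n$. By (C2) this determines the line $\mathcal E_y=\C v$, which is $E^s_y$ when $y\in J$. By (C1), $\lambda_n=\|DH^nv\|$ tends to $0$.

Put $\phi_i(\zeta)=\exp_{y_i}(\zeta v_i)$. For fixed large $n$ and all large $i$, the map $H^n\circ\phi_i$ sends the disk $|\zeta|<r_0/(9\lambda_n)$ into a plaque. Hence $(\phi_i)$ is normal on $\C$. For any limit $\phi$, the map $H^n\circ\phi$ is bounded on this disk independently of $n$. By Hurwitz's theorem it has a univalent linear projection there. So $\phi$ is an injective immersion.

Suppose that two limits with the same $(y,v)$ differ by $w\zeta^k+O(\zeta^{k+1})$, where $w\ne0$ and $k\ge2$. The Cauchy estimates give $\|DH^nw\|=O(\lambda_n^k)$. But (C2) shows that $\|DH^nw\|/\lambda_n$ is bounded below. So the limit is unique, and the proposition follows.
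\end{proof}

By \eqref{eq:exp}, the images of the maps $\exp_y$ partition $\Ub$ into leaves. Those in $J^+$ are the \emph{strong stable leaves}. Taking limits, points of $J^+$ within $5r_0$ of $J$ also have plaques. These lie in $J^+$ and agree with the leaf near their centers.

\begin{lemma}\label{lem:nodisk}
{\rm(a)} Let $y\in J^+$ be within $4r_0$ of $J$. A holomorphic map $(\D,0)\to(K^+,y)$ sends a neighborhood of $0$ into the plaque of $y$. In particular, no flat disk at $y$ lies in $K^+$.

{\rm(b)} A holomorphic map from a connected manifold to $K$ whose image meets $J$ is constant.
\end{lemma}

\begin{proof}
The plaque of $y$ is a limit of plaques in $U^+$, all of which miss the given disk. Hurwitz's theorem, applied to their defining functions, gives (a). A nonconstant map as in (b) would therefore give a nonconstant disk in $J$ tangent to $E^s$. Its backward iterates are bounded, while their derivatives grow exponentially. This is impossible.
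\end{proof}

The next lemma rests on a snail lemma argument; compare \cite{LP1}.

\begin{lemma}\label{lem:periodic}
Let $\Omega$ be a periodic component of $\inte K^+$. There is a set $\mathcal Q_\Omega\subset J$, empty or a single cycle, such that the forward orbit of any compact subset of $\Omega$ accumulates on $J$ only in $\mathcal Q_\Omega$. A forward orbit in $J^+$ which stays close enough to $\mathcal Q_\Omega$ lies in the local strong stable manifolds of this cycle.
\end{lemma}

\begin{proof}
Let $f$ be an iterate of $H$ fixing $\Omega$. Limit maps of $(f^n)$ send $\Omega$ into $K\cap\overline\Omega$. By Lemma \ref{lem:nodisk}(b), each of them either is a constant in $J$ or takes all its values in $\Omega$. If the second case occurs, then $\Omega$ is recurrent. By \cite{BS2} it is then the basin of a sink or of a rotation disk or annulus, so it contains a relatively compact orbit. The first case is then excluded, and we take $\mathcal Q_\Omega=\emptyset$.

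Otherwise all limit maps are constants in $J$. They commute with $f$, so they are among its finitely many fixed points. Hence $f^n$ converges on $\Omega$ to a single fixed point $q\in J$. Let $\lambda$ be the eigenvalue of $Df_q$ along $E^c_q$. Since $q$ is not a sink, $|\lambda|\ge1$. We claim that $\lambda=1$.

Take coordinates $(x_1,x_2)$ centered at $q$ in which the plaque of $q$ is $\{x_1=0\}$ and $Df_q$ is diagonal. Then $x_1\circ f=(\lambda+o(1))x_1$, and $\Omega$ misses $\{x_1=0\}$. It follows that $|\lambda|=1$, and that $(x_2/x_1)\circ f^n\to0$ locally uniformly on $\Omega$. Fix $y\in\Omega$ and put $c_n=x_1(f^ny)$ and $F_n=(x_1\circ f^n)/c_n$.

On a flat disk in $\Omega$ whose orbit stays near $q$, the functions $F_n$ omit $0$. They are univalent there, because horizontal chords stay horizontal. So Koebe's theorem bounds $d\log F_n$ in horizontal directions, and these span $\C^2$. Every compact subset of $\Omega$ eventually stays near $q$, so $(F_n)$ is normal. Along a subsequence, $F_n\to F:\Omega\to\C^*$ with $F\circ f=\lambda F$.

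Suppose that $\lambda\ne1$. Then $F(\Omega)$ is open, connected and invariant under the rotation $\lambda$. So it contains a closed curve $\ell$ with nonzero winding number around $0$. Suppose that $(c_n\zeta_n,0)\in U^+$ for infinitely many $n$ in the subsequence, with $\zeta_n\in\ell$ and $\zeta_n\to\zeta$. The plaques of these points are graphs $x_1=\chi_n(x_2)$ of bounded slope which miss $\Omega$. The zero-free functions $c_n^{-1}(x_1-\chi_n(x_2))\circ f^n$ then converge to $F-\zeta$, contradicting Hurwitz's theorem. Hence $c_n\ell\times\{0\}\subset K^+$ for some large $n$. By the maximum principle, $G^+$ vanishes near $q$ on $\{x_2=0\}$. This contradicts Lemma \ref{lem:nodisk}(a), so $\lambda=1$.

We now use the normal form of Ueda and Hakim at an isolated semi-parabolic fixed point \cite{U,Ha}; see \cite[Section 3]{RT}. In suitable coordinates the local strong stable manifold is $\{x_1=0\}$, and $x_1\circ f=x_1+x_1^{m+1}+O(x_1^{m+2})$ for some $m\ge1$. Along an orbit which stays near $q$ with $x_1\ne0$, the quantity $\re(-x_1^{-m})$ increases by at least $1/2$ at each step. The orbit therefore enters a bounded forward invariant open set $\{\re(-x_1^{-m})>R,\ |x_2|<r\}$, and so it is not in $J^+$. We let $\mathcal Q_\Omega$ be the cycle of $q$.
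\end{proof}

We next pull back horizontal graphs, in the manner of \cite{Ma,ST,LP2}. Put $\delta(y)=\dist(y,\Ub)$. Fix $0<\rho\le r_0$ such that
\[
N=\{\delta\le\rho,\ G^+\le\rho,\ G^-\le\rho\}
\]
lies within $r_0$ of $J$. Fix $0<r_1\le\rho/2$ such that $G^-\le d\rho$ within distance $r_1$ of $N$. Let $C_0\ge1$ satisfy $\|DH\|,\|(DH)^{-1}\|\le C_0$ and $C_0^{-1}\delta\le\delta\circ H\le C_0\delta$ on $\mathcal N$. A \emph{segment} is a piece of orbit $y_0,\dots,y_n$ contained in $N$.

\begin{lemma}[\textbf{Lifting lemma}]\label{lem:lift}
For each $M\ge1$ there is $\eps_M>0$ with the following property. Let $y_0,\dots,y_n$ be a segment with $n\ge1$, and let $v$ be a horizontal unit vector at $y_0$. Let $\eps\ge0$ satisfy $0<\delta(y_j)+\eps\le\eps_M$ for all $j$. Let $0<r\le r_0$, and let $B$ be the closed ball of radius $2r$ about $y_n$. Assume that $G^+\le\rho$ on $B$, and that
\begin{equation}\label{eq:lift}
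r\|w\|\le M(\delta(z_0)+\eps)\,\|DH^mw\|
\end{equation}
for all segments $z_0,\dots,z_m$ with $m<n$ and $z_m\in B$, and all horizontal $w$ at $z_0$.

Then there is a univalent $h:\D_r\to\C$ with $h(0)=0$ such that each curve $c_j(\zeta)=H^j(y_0+h(\zeta)v)$, $0\le j\le n$, stays within $r_1$ of $y_j$, and $c_n$ is a horizontal graph at $y_n$. In particular $2|h'(0)|\,\|DH^nv\|\ge1$.
\end{lemma}

\begin{proof}
The map $h$ is an inverse branch of $\zeta\mapsto\pr_{y_n}H^n(y_0+\zeta v)$. Let $r'\le r$ be the largest radius on which it exists with the stated properties. On $\D_{r'}$ the tangents $c_j'$ are horizontal, $\|c_n'\|\le2$ and $c_n\in B$. If $\eps_M\le\rho/2$, the choice of $r_1$ shows that $c_1(\zeta),\dots,c_n(\zeta)$ is a segment. Apply \eqref{eq:lift} to its tails, and use $C_0$ for the one remaining step. This gives
\[
\|c_j'\|\le\frac{2MC_0^2}{r}\,(\delta(c_j)+\eps),\qquad 0\le j\le n.
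\]
Since $\delta$ is $1$-Lipschitz, Gronwall's inequality along radii gives $\|c_j-y_j\|\le e^{2MC_0^2}\eps_M$. Choose $\eps_M$ so that this is at most $r_1/2$. Now $h'$ is bounded, so $h$ extends to the closed disk. The map being inverted has nonzero derivative at the boundary values, by (C1). If $r'<r$, then $h$ continues to a larger disk, which contradicts the choice of $r'$.
\end{proof}

\begin{prop}\label{prop:exp}
There is $c>0$ such that two orbits in $J$ which stay $c$-close for all $n\in\Z$ coincide.
\end{prop}

\begin{proof}
Let $M_1=32L$. The compact set $\mathcal C=\{y\in N:\delta(y)\ge\eps_{M_1}\}$ lies in $\inte K^+$ and meets finitely many of its components. Call the non-periodic ones among them \emph{exceptional}, and let $\mathcal C'$ be the part of $\mathcal C$ in periodic components. Put
\[
\mathcal P=\overline{\bigcup_{n\ge0}H^n\mathcal C'}\cup\{G^+\ge\rho\},\qquad \vartheta=\min\big(r_0,\dist(\cdot,\mathcal P)\big),\qquad \mu=\min(\delta,\vartheta).
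\]
By Lemma \ref{lem:periodic}, $\mathcal P\cap J$ lies in a finite union $\mathcal Q$ of cycles $\mathcal Q_\Omega$. Below, $y_0,\dots,y_n$ is a segment and $v$ is a horizontal unit vector at $y_0$.

\smallskip\noindent\emph{Step 1. There is $M_2\ge1$ such that every segment satisfies}
\begin{equation}\label{eq:step1}
\mu(y_n)\le M_2\,\delta(y_0)\,\|DH^nv\|.
\end{equation}
We first prove this with the constant $M_1$ for segments that avoid the exceptional components, by induction on $n$. We may assume that $n\ge1$ and $\mu(y_n)>0$. Then no $y_j$ lies in $\mathcal C$. Put $r=\mu(y_n)/4$. The ball $B$ lies in one component of $\inte K^+$, and $\mu\ge r$ on $B$. So the inductive hypothesis gives \eqref{eq:lift} with $\eps=0$ and $M=M_1$.

The curve $c_0$ given by Lemma \ref{lem:lift} misses $\Ub$, because $c_n$ does. By Koebe's theorem it contains a flat disk of radius $r|h'(0)|/4$ at $y_0$. Apply (C3) to the plaque of a point of $\Ub$ nearest to $y_0$. We get $r|h'(0)|/4\le L\delta(y_0)$, and hence $\mu(y_n)=4r\le32L\,\delta(y_0)\|DH^nv\|$.

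Any other segment lies in non-periodic components, where $\mu=\delta$. It visits each exceptional component at most once. Along the stretches between these visits, the ratio $\|DH^jv\|/\delta(y_j)$ drops by a factor of at most $M_1$. In any single step it drops by a factor of at most $C_0^2$. This proves \eqref{eq:step1}.

\smallskip\noindent\emph{Step 2. There are $\eps,\eta>0$ such that every segment with $\vartheta(y_n)>0$ and $\delta(y_n)\le\eta\vartheta(y_n)$ satisfies}
\begin{equation}\label{eq:step2}
\delta(y_0)\le\eps\qquad\text{and}\qquad\eta\vartheta(y_n)\le\eps\|DH^nv\|.
\end{equation}
\emph{For $n\ge1$ it also satisfies the conclusion of Lemma \ref{lem:lift} with $r=4L\eta\vartheta(y_n)$.}

Let $M_3=8LM_2$ and $\eps=\eps_{M_3}/(C_0+1)$. Consider the flat disks of radius $\eps/100$ centered at points of $\Ub$ within $2r_0$ of $J$. Choose $\eta\le\min(1/(16L),\eps/r_0)$ so small that none of them has a forward image contained in $\{G^+\le\rho\}$ with diameter at most $16L\eta r_0$. Such an $\eta$ exists. Otherwise the numbers of iterations would tend to infinity, and a limit disk would lie in $K^+$, against Lemma \ref{lem:nodisk}(a).

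We argue by induction, the case $n=0$ being clear. The inductive hypothesis gives $\delta(y_j)\le\eps$ for $j\ge1$, and so $\delta(y_0)\le C_0\eps$. On $B$ we have $\vartheta\ge\vartheta(y_n)/2$, hence $G^+<\rho$ and $\eta\vartheta\ge r/(8L)$. Then \eqref{eq:lift} holds with $M=M_3$: use the inductive hypothesis if $\delta(z_m)\le\eta\vartheta(z_m)$, and Step 1 otherwise. So the lift $h$ exists.

By (C3), $c_n(\zeta_0)\in\Ub$ for some $|\zeta_0|\le r/4$, and thus $c_0(\zeta_0)\in\Ub$. If $r|h'(0)|\ge\eps/2$, Koebe's theorems give a flat disk of radius $\eps/100$ at $c_0(\zeta_0)$ inside $c_0$. Its $n$-th image lies in $B$, against the choice of $\eta$. Therefore $r|h'(0)|<\eps/2$. It follows that $\delta(y_0)\le|h(\zeta_0)|\le r|h'(0)|<\eps$ and $r\le\eps\|DH^nv\|$, which proves \eqref{eq:step2}.

\smallskip\noindent\emph{Step 3.} Fix a small neighborhood $W$ of $\mathcal Q$, and let $\vartheta_0>0$ be a lower bound for $\vartheta$ on $J-W$. Take $c\le L\eta\vartheta_0$ small, and suppose that two distinct orbits $(y_n)$, $(y_n')$ in $J$ stay $c$-close. Their chord is never vertical, since it would then grow exponentially in the past. By (C2) it is horizontal. Write $y_0'=y_0+\zeta v$.

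If $y_n\in W$ for all large $n$, then both orbits end up in the same local strong stable manifolds of a cycle, by Lemma \ref{lem:periodic}. The chord then becomes vertical, which is impossible. So there are infinitely many $n$ with $\vartheta(y_n)\ge\vartheta_0$. For these, Step 2 gives a lift $h$ on $\D_r$ with $r\ge4c$.

Let $\zeta_n=\pr_{y_n}(y_n')$, so that $|\zeta_n|\le r/2$. The orbits of $y_0'$ and $c_0(\zeta_n)$ stay close up to time $n$ and have a horizontal chord. At time $n$ they have the same projection. Hence they coincide, and $h(\zeta_n)=\zeta$. By Koebe's theorems, $c_0$ contains the flat disk of radius $|\zeta|/8$ at $y_0$, so $G^+\le\rho d^{-n}$ on this disk. Letting $n\to\infty$, we contradict Lemma \ref{lem:nodisk}(a).
\end{proof}

\begin{prop}\label{prop:land}
Rays land uniformly.
\end{prop}

\begin{proof}
For $x,x'\in X$ of potential at most $1$, put $D(x,x')=\sup_{n\ge0}\|H^{-n}x-H^{-n}x'\|$. Let $0<2\eps<c$. By Proposition \ref{prop:exp} and compactness, there is $m\ge1$ such that
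\begin{equation}\label{eq:half}
D(x,x')\le2\eps\quad\Longrightarrow\quad D(H^{-m}x,H^{-m}x')\le\eps.
\end{equation}
As $G^+(x)\to0$, every limit of the maps $t\mapsto T_{G^+(x)t}\,x$ on $\{\re t>-1\}$ takes values in $J$. By Lemma \ref{lem:nodisk}(b) it is constant. So there is $\tau\le1$ such that $D(x,x')\le\eps$ whenever $x,x'$ lie on one ray and their potentials are at most $\tau$ and within a factor $d^m$ of each other.

We show by induction on $k$ that $D\le2\eps$ for two points on one ray with potentials in $[\tau d^{-km},\tau]$. The case $k=1$ was just treated. In general, cut the arc between the points at potential $\tau d^{-m}$. The endpoints of the upper part satisfy $D\le\eps$. So do those of the lower part, by \eqref{eq:half} and the inductive hypothesis applied to their images under $H^m$. Thus the part of any ray below potential $\tau$ has diameter at most $2\eps$.
\end{proof}

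\section{Rays that meet a common leaf}\label{sec:sep}

Assume that $J$ is connected. If $x,x'\in X$ lie on the same leaf, then $\tilde x$ and $\gamma\tilde x'$ lie in the same fiber for some $\gamma\in\Gamma$. This persists under $T_t$, with the same $\gamma$. So $T_tx$ and $T_tx'$ lie on a common leaf, and $\Delta(T_tx,T_tx')$ is continuous in $t$.

The next lemma is used in both directions of the main theorem. Its hypotheses are:
\begin{itemize}
\item[(R1)] rays land uniformly;
\item[(R2)] the points $\exp_xw$ with $x\in X$, $G^+(x)\le1$ and $\|w\|\le1$ form a bounded set.
\end{itemize}
By Propositions \ref{prop:lam} and \ref{prop:land}, they hold when $J$ has a dominated splitting.

\begin{lemma}[\textbf{Separation lemma}]\label{lem:sep}
Assume {\rm(R1)} and {\rm(R2)}. There are positive constants $\tau,\rho_0,\rho_1$ and $\eta_0,\eta_1,\dots$ such that the following hold for all $x,x'\in X$ on a common leaf.
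\begin{itemize}
\item[(a)] If $G^+(x)\le\tau$ and $\Delta(x,x')\le\rho_1$, then $\Delta(T_tx,T_tx')\le\rho_0$ for all real $t$ with $0<G^+(x)+t\le\tau$.
\item[(b)] If $G^+(x)\le1$ and $\Delta(x,x')\le\eta_j$, then $\Phi(x)_{-j}=\Phi(x')_{-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R2) and the Cauchy estimates, there is $\rho_0>0$ such that
\[
\tfrac12\Delta(x,x')\le\|x-x'\|\le2\Delta(x,x')
\]
whenever $G^+(x)\le1$ and $\Delta(x,x')\le\rho_0$. Put $\rho_1=\rho_0/8$. Choose $\tau\le1$ such that rays have diameter at most $\rho_0/16$ below potential $\tau$. In (a) we then have $\|T_tx-T_tx'\|\le3\rho_0/8$. So the continuous function $\Delta(T_tx,T_tx')$ never takes the value $\rho_0$. This proves (a).

The set $\{\exp_xw:\ x\in X,\ G^+(x)=\tau,\ \|w\|\le\rho_0\}$ is compact in $U^+$. Choose $k$ such that $H^k$ maps it into $V^+$ and $d^{-k}\le\tau$. Then $\varphi^+\circ H^k$ is constant on each of the disks that make up this set. Let $x,x'$ be as in (a), and move them along their rays up to potential $\tau$. The ratio $\varphi^+(x)/\varphi^+(x')$ does not change, so $\varphi^+(H^kx)=\varphi^+(H^kx')$. If $\eta_j$ is small, this applies to the images under $H^{-k-j}$ of a pair as in (b), and proves (b).
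\end{proof}

\begin{prop}\label{prop:Phi}
Suppose that $J$ is connected and has a dominated splitting. Then $\Phi$ is a homeomorphism, and $\Phi^{-1}$ extends to a continuous map $\Psi:\Sb\to X\cup J$.
\end{prop}

\begin{proof}
It suffices to prove that $\Phi$ is injective, since $\Phi$ is proper and the extension then follows from (R1).

\smallskip\noindent\emph{Step 1. The fibers of $\Phi$ are finite.} By compactness there is $n_0$ such that, among any $n_0$ points of $X$ with potential $\tau$ and equal $\varphi^+$, two are at affine distance at most $\rho_1$. By Lemma \ref{lem:sep}(a), the same holds at all lower potentials with $\rho_0$ in place of $\rho_1$. On the other hand, distinct points on a leaf satisfy $\Delta(H^{-n}x,H^{-n}x')\to\infty$, by (C1) and Lemma \ref{lem:vertical}. So a fiber of $\Phi$ has fewer than $n_0$ points.

Each coordinate of $\Phi$ takes countably many values on the points of $X$ in a given leaf. Hence these points contain no nontrivial continuum.

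\smallskip\noindent\emph{Step 2. There is no holomorphic map $\psi:\HH\to\C^2$ with}
\begin{equation}\label{eq:special}
G^+(\psi(t))=\re t,\qquad G^-(\psi(t))=m\re(1/t),\qquad m>0.
\end{equation}
Suppose that there is one. Let $t$ range over the strip $1<\im t<2$. As $\re t\to0$, the point $\psi(t)$ approaches $J$. We can choose $x(t)\in X$ on its leaf so that $\Delta(\psi(t),x(t))\to0$. Otherwise, along a sequence, $G^-\circ\exp_{\psi(t)}$ would be positive and harmonic on a disk of fixed radius. Harnack's inequality would then produce a nonconstant disk in $J$, against Lemma \ref{lem:nodisk}(b).

A lift of $\psi$ to $\E\times\C$ has first coordinate proportional to $e^t$. So for $t'$ near $t$, both $x(t')$ and $T_{t'-t}x(t)$ lie on the leaf of $\psi(t')$, at small affine distance from $\psi(t')$. By Proposition \ref{prop:lam} they are at small affine distance from each other. Lemma \ref{lem:sep}(b) shows that, for each $j$, the coordinate $\Phi(T_{1-t}x(t))_{-j}$ is locally constant once $\re t$ is small enough. It is therefore constant on that part of the strip.

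Thus, as $\re t\to0$, the points $T_{1-t}x(t)$ accumulate only on one fiber $\{x_1,\dots,x_k\}$ of $\Phi$. By (R1), the maps $T_{t-1}$ with $\re t\le1$ in the strip are equicontinuous on $X\cap\{G^+=1\}$. Hence $\min_i\|\psi(t)-T_{t-1}x_i\|\to0$.

Since $\psi(1)\notin X$, there is a linear form $l$ with $l(\psi(1)-x_i)\ne0$ for all $i$. The function $\prod_il(\psi(t)-T_{t-1}x_i)$ is holomorphic on $\HH$ and nonzero at $1$. It tends to $0$ along a boundary interval, which is impossible.

\smallskip\noindent\emph{Step 3.} Suppose that $\Phi(x)=\Phi(x')$ with $x\ne x'$. We may assume that $G^+(x)=1$. Put $\xi=\varphi^+(x)$ and
\[
\Lambda_t=\{z\in\C:\ \pi_0(\xi e^{t-1},z)\in X\},\qquad t\in\HH.
\]
Lifting the maps $T_{t-1}$ gives a holomorphic motion of $\Lambda_1$ onto the sets $\Lambda_t$. By S\l odkowski's theorem \cite{Sl}, it extends to a holomorphic motion of $\C$ by homeomorphisms $h_t$, with $h_1=\mathrm{id}$. Put $\psi_z(t)=\pi_0(\xi e^{t-1},h_t(z))$ and $f_z=G^-\circ\psi_z$. The function $f_z$ is zero if $z\in\Lambda_1$, and positive harmonic otherwise. It has a Herglotz representation
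\[
f_z(t)=c\re t+\int_\R\re\frac1{t-i\theta}\,d\nu(\theta),\qquad c\ge0,\ \nu\ge0,
\]
which shows that $tf_z(t)$ is nondecreasing for real $t>0$.

The points $H^{-n}T_{d^n-1}x$ and $H^{-n}T_{d^n-1}x'$ have potential $1$ and equal $\varphi^+$. Their lifts are joined by a straight segment in one fiber, on which $G^-\circ\pi_0\le C$ with $C$ independent of $n$. Apply $\Ht^n$ and then $h_{d^n}^{-1}$. We get a path between the second coordinates of $\tilde x$ and $\tilde x'$ on which $d^nf_z(d^n)\le C$. On this path, $tf_z(t)\le C$ for $0<t\le d^n$.

Stop each path when it leaves a fixed small disk, and take a Hausdorff limit. We obtain a nontrivial continuum on which $tf_z(t)\le C$ for all $t>0$. By Step 1 it contains a point $z\notin\Lambda_1$. For this point $c=0$ and $0<\nu(\R)<\infty$, so $d^kf_z(d^kt)\to\nu(\R)\re(1/t)$ locally uniformly as $k\to\infty$. The maps $t\mapsto H^{-k}\psi_z(d^kt)$ thus have locally bounded Green functions and form a normal family. Any limit satisfies \eqref{eq:special}, contradicting Step 2.
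\end{proof}

\section{A trivialization obtained by averaging}\label{sec:triv}

We continue to assume that $J$ is connected and has a dominated splitting.

\begin{lemma}\label{lem:w}
For all $s,s'\in\Sb$ with $s_0=s_0'$, there is a unique vector $w(s,s')\in\mathcal E_{\Psi(s)}$ with $\exp_{\Psi(s)}w(s,s')=\Psi(s')$. It is continuous in $(s,s')$, and it vanishes only when $s=s'$.
\end{lemma}

\begin{proof}
This is clear over $\E$. By continuity of $s\mapsto\widetilde{\Psi(s)}$, there is $k$ such that two points of $X$ with potential $\tau$ and the same coordinate $\Phi_{-k}$ are at affine distance at most $\rho_1$. Let $0<\log|s_0|\le\tau d^{-k}$. The points $\sigma^ks$ and $\sigma^ks'$ share their coordinate of index $-k$, so Lemma \ref{lem:sep}(a) gives $\|DH^kw(s,s')\|\le\rho_0$. Thus $w$ is bounded near the boundary.

By Proposition \ref{prop:lam}, every limit value of $w$ at a boundary pair solves the defining equation, and the solution is unique. So $w$ extends continuously. If $w(s,s')=0$ at a boundary pair, then $\Delta(\Psi(T_ts),\Psi(T_ts'))\to0$ as $t\to0^+$. Lemma \ref{lem:sep}(b) gives $s_{-j}=s'_{-j}$ for every $j$.
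\end{proof}

\begin{prop}[\textbf{Existence}]\label{prop:exist}
The map $H$ has a Carath\'eodory trivialization.
\end{prop}

\begin{proof}
For $s\in\Sigma_+$, write $\widetilde{\Psi(s)}=(s_0,Z_0(s))$ in the coordinates of Theorem \ref{thm:HOV}. Over a small polar rectangle $W\subset\Eb$, the solenoid is the product of $W$ with a Cantor set. The function $Z_0$ is holomorphic along the sheets of this product and injective on each fiber. Let $m_\xi$ be the probability measure on the fiber $\{s_0=\xi\}$ which gives equal weight to all choices of roots. It is constant in the product structure. Define
\[
b(\xi)=\int Z_0\,dm_\xi,\qquad h(\xi)=\frac d{d-1}\iint_{s_{-1}\ne s'_{-1}}\log|Z_0(s')-Z_0(s)|\,dm_\xi(s)\,dm_\xi(s').
\]
The second formula is a mean over a compact set of pairs of distinct points. Hence $b$ is holomorphic and $h$ is harmonic on $\E$. For a suitable real $c$ there is a holomorphic $u:\E\to\C^*$ with $|u|=|\xi|^ce^h$. We use these $u$ and $b$ in \eqref{eq:triv}.

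Let $W$ be a polar rectangle meeting $\s^1$, and fix two distinct sheets $s^1(\xi)$, $s^2(\xi)$ over it. Put $A(\xi)=Z_0(s^2)-Z_0(s^1)$. By Lemma \ref{lem:w}, the function
\[
\varrho(s)=\frac{Z_0(s)-Z_0(s^1)}{A}=\frac{w(s^1,s)}{w(s^1,s^2)}
\]
extends continuously over $W$, and it is injective on each fiber. So $b_1=(b-Z_0(s^1))/A=\int\varrho\,dm_\xi$ extends continuously to $W$.

The pairs over $W$ with $s_{-1}\ne s'_{-1}$ form the product of $W$ with a Cantor set. On it the zero-free function $\varrho(s')-\varrho(s)$ has a continuous logarithm. Let $\ell(\xi)$ be the mean of this logarithm. The holomorphic functions $u_1=u/A$ and $\xi^ce^{\ell}$ have the same modulus, so their ratio is constant. Thus $u_1$ extends to a continuous zero-free function on $W$. Now
\[
\pi(\xi,z)=\exp_{\Psi(s^1)}\big((u_1(\xi)z+b_1(\xi))\,w(s^1,s^2)\big),
\]
which is continuous on $W\times\C$ by Proposition \ref{prop:lam}.

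In the new coordinates, $\widetilde{\Psi(s)}=(s_0,Z(s))$ with $Z=(\varrho-b_1)/u_1$. So $Z$ is continuous on $\Sb$ and injective on fibers. We have $Z(\sigma s)=\alpha(s_0)Z(s)+\beta(s_0)$. Writing this for $s^1$ and $s^2$ and solving, we see that $\alpha$ and $\beta$ extend continuously, with $\alpha\ne0$.
\end{proof}

\section{Estimates for the cocycle $\alpha$}\label{sec:alpha}

In this section and the next, $H$ is a dissipative H\'enon map with a Carath\'eodory trivialization $\pi$. Nothing is assumed about $J$. Put $\alpha_n(\xi)=\alpha(\xi)\alpha(\xi^d)\cdots\alpha(\xi^{d^{n-1}})$, with $\alpha_0=1$. The first formula below was obtained in \cite{T} for the maps studied there.

\begin{lemma}\label{lem:contract}
We have $\int_0^1\log|\alpha(e^{2\pi i\theta})|\,d\theta=\log|a/d|$. For every $R>1$ and $\kappa>|a|$ there is $C$ such that
\[
|\alpha_n(\xi)|\le C\kappa^n\qquad\text{whenever }1\le|\xi|^{d^n}\le R.
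\]
\end{lemma}

\begin{proof}
The mean of the harmonic function $\log|u|$ over $|\xi|=r$ is affine in $\log r$. With \eqref{eq:alpha}, letting $r\to1$ gives the first formula.

In the coordinates of Theorem \ref{thm:HOV}, the map $\Ht$ multiplies both $\pi_0^*(dx\wedge dy)$ and $\frac{d\xi}\xi\wedge dz$ by $a$. Their ratio is invariant under $\Ht$, and hence under $\Gamma$ by \eqref{eq:deck}. So there is a zero-free $H$-invariant holomorphic function $\nu$ on $U^+$ with
\[
\pi^*(dx\wedge dy)=(\nu\circ\pi)\,u(\xi)\,\frac{d\xi}\xi\wedge dz.
\]
Let $\log|\xi'|=d^{-n}$. Since $\pi$ is locally bounded on $\Eb\times\C$, the Cauchy estimates give $\det D\pi(\xi',0)=O(d^n)$. The points $H^n\pi(\xi',0)$ have $G^+=1$ and bounded $G^-$, so they lie in a compact subset of $U^+$. Hence $|\nu(\pi(\xi',0))|$ is bounded below, and $u(\xi')=O(d^n)$. Therefore
\[
|\alpha_n(\xi')|=\left|\frac ad\right|^n\frac{|u(\xi')|}{|u(\xi'^{\,d^n})|}=O(|a|^n).
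\]
Given $\xi$, take $\xi'$ with the same argument. Then $|\xi^{d^j}-\xi'^{\,d^j}|=O(d^{j-n})$ for $j\le n$. By uniform continuity of $\log|\alpha|$, we get $|\alpha_n(\xi)|=e^{o(n)}|\alpha_n(\xi')|$, uniformly in $\xi$.
\end{proof}

Fix $\kappa$ with $|a|<\kappa<|a|^{1/2}$. By the lemma, the series
\[
Z(s)=\sum_{n\ge1}\alpha_{n-1}(s_{-n+1})\,\beta(s_{-n})
\]
converges locally uniformly on $\Sb$. Put $\iota(s)=(s_0,Z(s))$ and $\Psi=\pi\circ\iota$. Proposition \ref{prop:conn} will show that this agrees with our earlier notation. We have $\Ht\circ\iota=\iota\circ\sigma$ and $H\circ\Psi=\Psi\circ\sigma$. Backward orbits of $\sigma$ are relatively compact, so $\Psi(\Sigma_+)\subset X$ and $\Psi(\Sigma_0)\subset J$. For $s\in\Sigma_0$, the map $t\mapsto\Psi(T_ts)$ is holomorphic on $\HH$ and has potential $\re t$.

\begin{prop}\label{prop:imm}
Every $\pi_\xi$ is an immersion, and $\Psi(\Sigma_0)$ has a dominated splitting.
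\end{prop}

\begin{proof}
The set of $\xi\in\s^1$ for which $\pi_\xi$ is constant is closed, and it contains the $d$-th roots of each of its points. So it is empty or equal to $\s^1$. In the second case the holomorphic map $\partial_z\pi(\cdot,0)$ would tend to $0$ on $\s^1$ and vanish identically, which is absurd. Thus no $\pi_\xi$ is constant.

For $s\in\Sigma_0$, consider the order of vanishing of $\pi_{s_0}-\Psi(s)$ at $Z(s)$. It is finite, upper semicontinuous and $\sigma$-invariant. Let $k$ be its maximum, attained on a compact invariant set $S$. On $S$ the vector $w(s)=\partial_z^k\pi(\iota(s))$ is continuous and nonzero, and $DH\,w(s)=\alpha(s_0)^kw(\sigma s)$.

So $DH^n$ acts on the line $\C w$ with norm comparable to $|\alpha_n|^k$, and on the quotient line with norm comparable to $|a|^n|\alpha_n|^{-k}$. The ratio of these norms is $O((\kappa^2/|a|)^n)$. The usual geometric series then gives a continuous invariant complement, and the resulting splitting is dominated. The two lines of a dominated splitting at a point are determined by its orbit, so the splitting descends to $\Psi(S)$.

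Suppose that $k\ge2$. Then the complement is uniformly expanded, so $\Psi(S)$ is a hyperbolic set. Fix $s\in S$ and put $A_n=|\alpha_n(s_{-n})|$. For small $t>0$, the backward orbit of $\Psi(T_ts)$ stays close to that of $\Psi(s)$. So $\Psi(T_ts)$ lies in the local unstable manifold of $\Psi(s)$. Fix such a $t$, and consider
\[
v=\partial_t\Psi(T_ts),\qquad v'=\partial_z\pi(\iota(T_ts)).
\]
These vectors are independent, because $\pi$ is a local biholomorphism over $\E$. Bounded distortion along unstable manifolds gives $\|DH^{-n}v\|\le C|a|^{-n}A_n^k$. Since $\partial_z\pi$ is locally bounded and $\alpha$ is continuous, $\|DH^{-n}v'\|\le e^{o(n)}A_n^{-1}$. Taking determinants, we get $1\le e^{o(n)}A_n^{k-1}$. This contradicts Lemma \ref{lem:contract}.

Hence $k=1$ and $S=\Sigma_0$. The set $\{\partial_z\pi=0\}\subset\s^1\times\C$ is closed, forward invariant and disjoint from $\iota(\Sigma_0)$. By Lemma \ref{lem:contract}, every orbit in $\s^1\times\C$ accumulates on $\iota(\Sigma_0)$. So this set is empty.
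\end{proof}

\begin{prop}\label{prop:conn}
The set $J$ is connected, $\Psi|_{\Sigma_+}$ is the inverse of $\Phi$, and {\rm(R1)} and {\rm(R2)} hold.
\end{prop}

\begin{proof}
The solutions of $\xi^{d^n}=\xi$ equidistribute on $\s^1$, and the mean of $\log|\alpha|$ is less than $\log|a|$. So there are $n$ and $s\in\Sigma_0$ with $\sigma^ns=s$ and $|\alpha_n(s_0)|<|a|^n$. The eigenvalues of $DH^n$ at $q=\Psi(s)$ are $\alpha_n(s_0)$ and $a^n/\alpha_n(s_0)$, so $q$ is a saddle.

The map $\psi(t)=\Psi(T_ts)$ satisfies $H^{-n}\psi(t)=\psi(d^{-n}t)$. It therefore sends $\HH$ holomorphically into a component $O$ of $W^u(q)\cap U^+$. The holomorphic form $2\partial G^+$ on $O$ pulls back to $dt$. Any path in $O$ starting at $\psi(t_0)$ lifts to the path $t_0+\int2\partial G^+$, which stays in $\HH$ because its real part is $G^+$. Thus $\psi:\HH\to O$ is a covering.

Its deck group preserves $dt$, so it is a discrete group of translations. It is normalized by $t\mapsto d^{-n}t$, so it is trivial. Hence $O$ is simply connected, and $J$ is connected by Theorem \ref{thm:BS}. The set $\Psi(\Sigma_+)$ is closed in $X$ and contains the dense leaf $O$, so it equals $X$.

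The points $\iota(s)$ and $\widetilde{\Psi(s)}$ lie in one $\Gamma$-orbit. So $\omega=s_0/\varphi^+(\Psi(s))$ is a root of unity whose order divides a power of $d$. It is continuous on the connected set $\Sigma_+$, hence constant. Equivariance gives $\omega^d=\omega$, so $\omega=1$. It follows that $\iota(s)=\widetilde{\Psi(s)}$ and $\Phi\circ\Psi=\mathrm{id}$.

Now (R1) follows from the continuity of $\Psi$ on $\Sb$. Property (R2) follows from Proposition \ref{prop:imm} and the formula $\exp_{\Psi(s)}\big(z\,\partial_z\pi(\iota(s))\big)=\pi(s_0,Z(s)+z)$.
\end{proof}

\section{The action of $\Gamma$ on the boundary}\label{sec:group}

The Separation Lemma is now available, and it takes the place of the growth estimates of \cite{T}.

\begin{prop}\label{prop:disc}
For every compact $B\subset\Eb\times\C$, only finitely many $\gamma\in\Gamma$ satisfy $\gamma(B)\cap B\ne\emptyset$.
\end{prop}

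\begin{proof}
Suppose that $p=(\xi,z)$ and $\gamma_\omega p$ lie in $B$. Enlarging $B$ and perturbing $p$, we may assume that $|\xi|>1$. On the fiber of $p$, the affine map $\gamma_\omega$ has derivative of modulus $\|\partial_z\pi(p)\|/\|\partial_z\pi(\gamma_\omega p)\|$. By Proposition \ref{prop:imm}, this is bounded above and below in terms of $B$.

Choose $s,s'\in\Sigma_+$ with $s_0=\xi$ and $s_0'=\omega\xi$. Then $\iota(s)$ and $\gamma_\omega^{-1}\iota(s')$ lie in the fiber of $p$, at a distance bounded in terms of $B$. If $\log|\xi|\le d^{-m}$, Lemma \ref{lem:contract} gives
\[
\Delta\big(\Psi(\sigma^ms),\Psi(\sigma^ms')\big)\le C_B\,\kappa^m.
\]
Fix $m$ with $C_B\kappa^m\le\eta_0$. Lemma \ref{lem:sep}(b) gives $\xi^{d^m}=(\omega\xi)^{d^m}$, which leaves finitely many $\omega$. The remaining points $p$, with $\log|\xi|\ge d^{-m}$, lie in a compact subset of $\E\times\C$. They also contribute finitely many elements, because $\Gamma$ is a deck group there.
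\end{proof}

Put $g=G^-\circ\pi$. This function is continuous and $\Gamma$-invariant, and $g\circ\Ht=g/d$.

\begin{lemma}\label{lem:zero}
The map $(\gamma,s)\mapsto\gamma\iota(s)$ is a bijection from $\Gamma\times\Sb$ onto $\{g=0\}$.
\end{lemma}

\begin{proof}
Over $\E$ this follows from Proposition \ref{prop:conn}. Suppose that $\iota(s)=\gamma\iota(s')$ with $s,s'\in\Sigma_0$. For $t>0$ the points $\iota(T_ts)$ and $\gamma\iota(T_ts')$ lie in one fiber, and their distance tends to $0$ with $t$. Lemma \ref{lem:sep}(b) gives $s=s'$, and then $\gamma=\mathrm{id}$. This proves injectivity.

Let $A$ be the image, on which $g$ vanishes. By Proposition \ref{prop:disc}, $A$ is closed, and it meets a boundary fiber in a locally finite disjoint union of Cantor sets. Such a set does not separate the plane. On the rest of the fiber $g$ is harmonic, as a limit of harmonic functions on nearby interior fibers. If $g$ had a zero there, it would vanish on the whole fiber. Then $\pi_\xi$ would take values in the bounded set $K$, against Proposition \ref{prop:imm}.
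\end{proof}

\begin{prop}\label{prop:proper}
The induced map $\widehat\pi:(\Eb\times\C)/\Gamma\to\Ub$ is proper and surjective, and $J=\Psi(\Sigma_0)$.
\end{prop}

\begin{proof}
Choose $R>\max\{|Z(s)|:|s_0|\le e\}$. Let $B=\{1\le|\xi|\le e,\ |z|\le R\}$, and let $O$ be the union of the $\Gamma$-translates of $\Eb\times\D_R$. The set $O$ is open. By Lemma \ref{lem:zero} it contains every zero of $g$ with $|\xi|\le e$. By compactness there is $c>0$ such that:
\begin{itemize}
\item[(1)] $g\ge c$ on $\Ht^{-1}(B)-O$;
\item[(2)] the set $\{1/d\le G^+\le1,\ G^-<c\}$ lies in the open set $\pi(O\cap(\E\times\C))$.
\end{itemize}

We claim that every $p=(\xi,z)$ with $|\xi|\le e$ and $g(p)<c$ lies in $O$. Some iterate $\Ht^np$ with $|\xi|^{d^n}\le e$ lies in $O$, by (2) if $|\xi|>1$ and by Lemma \ref{lem:contract} if $|\xi|=1$. Since $g$ decreases along orbits, it is enough to treat $n=1$. Every element of $\Gamma$ has the form $\gamma_{\omega^d}$, so $\gamma_\omega p\in\Ht^{-1}(B)$ for some $\omega$. By (1), $\gamma_\omega p\in O$. This proves the claim.

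Let $Y\subset\Ub$ be compact, and choose $m$ with $d^{-m}\max_YG^-<c$. By the claim, the preimage of $Y\cap\{G^+\le d^{-m}\}$ lies in the $\Gamma$-orbit of the compact set $\Ht^{-m}(B)$. The rest of $Y$ is relatively compact in $U^+$, over which $\widehat\pi$ is a homeomorphism. So $\widehat\pi$ is proper. Its image is closed and contains $U^+$, so it is $\Ub$. Finally, $J=J^+\cap\{G^-=0\}$ equals $\Psi(\Sigma_0)$ by Lemma \ref{lem:zero}.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main1}
Let $H$ be a H\'enon map of degree $d\ge2$ with Jacobian $0<|a|<1$. The following are equivalent:
\begin{itemize}
\item[(i)] $J$ is connected and has a dominated splitting;
\item[(ii)] $H$ has a Carath\'eodory trivialization.
\end{itemize}
Any two Carath\'eodory trivializations differ by a change of coordinates $(\xi,z)\mapsto(\xi,u(\xi)z+b(\xi))$, where $u:\Eb\to\C^*$ and $b:\Eb\to\C$ are continuous, and holomorphic on $\E$.
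\end{thm}

\begin{proof}
Proposition \ref{prop:exist} shows that (i) implies (ii). The converse follows from Propositions \ref{prop:imm}, \ref{prop:conn} and \ref{prop:proper}.

Let $\pi$ and $\pi'$ be two Carath\'eodory trivializations, with $\pi'(\xi,z)=\pi(\xi,u(\xi)z+b(\xi))$ over $\E$. Let $Z$ and $Z'$ be their functions from Section \ref{sec:alpha}. Both describe the lift of $\Phi^{-1}(s)$, so $Z(s)=u(s_0)Z'(s)+b(s_0)$ on $\Sigma_+$. Both are continuous on $\Sb$, and injective on fibers by Lemma \ref{lem:zero}. Solving for $u$ and $b$ along two local sheets gives the required extensions.
\end{proof}

\begin{thm}\label{thm:main2}
Let $H$ be a dissipative H\'enon map with a Carath\'eodory trivialization.
\begin{itemize}
\item[(a)] The group $\Gamma$ acts freely and properly discontinuously on $\Eb\times\C$. The quotient $\overline\M$ is a Hausdorff $4$-manifold with boundary $\M=(\s^1\times\C)/\Gamma$.
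\item[(b)] The maps $\Ht$ and $\pi$ induce a homeomorphism $\widehat H$ and a proper continuous surjection $\widehat\pi$ in the commutative diagram
\[
\begin{CD}
\overline\M @>{\widehat H}>> \overline\M\\
@V{\widehat\pi}VV @VV{\widehat\pi}V\\
U^+\cup J^+ @>{H}>> U^+\cup J^+
\end{CD}
\]
The map $\widehat\pi$ sends $\overline\M-\M$ biholomorphically onto $U^+$, and $\M$ onto $J^+$.
\item[(c)] The fibers $\{\xi\}\times\C$, $\xi\in\s^1$, project injectively to the leaves of a foliation of $\M$. Each leaf is mapped by $\widehat\pi$ biholomorphically onto a strong stable leaf.
\item[(d)] The number of points in a fiber of $\widehat\pi$ is uniformly bounded. Over $y\in J$ it equals the number of external rays landing at $y$.
\end{itemize}
\end{thm}

\begin{proof}
The action is free on the first coordinate, so (a) follows from Proposition \ref{prop:disc}. The map $\Ht$ is a covering with deck group $\{\gamma_\omega:\omega^d=1\}$, and $\Ht\circ\gamma_\omega=\gamma_{\omega^d}\circ\Ht$. So it induces a homeomorphism, and the rest of (b) follows from Proposition \ref{prop:proper}.

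By Theorem \ref{thm:main1} we may use Proposition \ref{prop:lam}. The identity
\[
\pi(\xi,z)=\exp_{\pi(\xi,0)}\big(z\,\partial_z\pi(\xi,0)\big)
\]
passes to the boundary by continuity. Together with Proposition \ref{prop:imm}, it gives (c).

By (c), the number of preimages is constant along each strong stable leaf, and each such leaf meets $J=\Psi(\Sigma_0)$. For $y\in J$, Lemma \ref{lem:zero} identifies $\widehat\pi^{-1}(y)$ with $\Psi^{-1}(y)$, the set of rays landing at $y$. We bound this set by a familiar argument from one variable \cite[\S18]{Mi}.

Suppose that $\Psi(s)=\Psi(s')$ with $s,s'\in\Sigma_0$. If $s_0=s_0'$, then $s=s'$, by (c) and Lemma \ref{lem:zero}. By compactness there is $\eps>0$ with the following property for all such pairs. If the angular distance from $s_0$ to $s_0'$ is less than $\eps$, then the distance from $s_{-1}$ to $s_{-1}'$ is less than $\pi/d$, and so is exactly $d$ times smaller.

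Cover $\s^1$ by $m$ arcs of length less than $\eps$, and take $m+1$ points of $\Psi^{-1}(y)$. For each $n$, two of their images under $\sigma^n$ have their zeroth coordinates in one arc. The original two points then have zeroth coordinates within $\eps d^{-n}$. Letting $n\to\infty$, we see that two of the points coincide. Thus $\#\Psi^{-1}(y)\le m$.
\end{proof}

By Lemma \ref{lem:zero}, $\iota$ embeds the solenoid $\Sigma_0$ in $\M$. Its image meets every leaf in an infinite set. Call two points of $\Sigma_0$ \emph{ray equivalent} if the corresponding external rays land at the same point. This relation determines all the identifications on $\M$.

\begin{defn}\label{def:equiv}
For $m,m'\in\M$, write $m\sim m'$ if there is an affine isomorphism from the leaf of $m$ onto the leaf of $m'$ which sends $m$ to $m'$ and sends each point of $\Sigma_0$ in the first leaf to a ray equivalent point of $\Sigma_0$.
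\end{defn}

\begin{thm}\label{thm:main3}
Let $H$ be a dissipative H\'enon map whose Julia set $J$ is connected and has a dominated splitting. Then $\sim$ is a closed equivalence relation with classes of bounded size, and $\widehat\pi$ induces a homeomorphism $\M/\!\sim\ \to J^+$ which conjugates $\widehat H$ to $H$.
\end{thm}

\begin{proof}
Suppose that $m\sim m'$ through the affine map $A$. Then $\widehat\pi\circ A=\widehat\pi$ on a Cantor subset of the leaf of $m$, and hence on the whole leaf. So $\widehat\pi(m)=\widehat\pi(m')$.

Conversely, suppose that $\widehat\pi(m)=\widehat\pi(m')$. By Theorem \ref{thm:main2}(c), the leaves of $m$ and $m'$ are mapped biholomorphically onto the same strong stable leaf. The transition map is affine and sends $m$ to $m'$. Since $\widehat\pi^{-1}(J)=\Sigma_0$, it sends points of $\Sigma_0$ to ray equivalent points.

Thus the classes of $\sim$ are the fibers of the proper surjection $\widehat\pi:\M\to J^+$. The result now follows from Theorem \ref{thm:main2}.
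\end{proof}

\begin{cor}\label{cor:hyp}
Let $H$ be any dissipative hyperbolic H\'enon map with connected Julia set. Then the covering of $U^+$ extends to $\s^1\times\C$, the group $\Gamma$ acts freely and properly discontinuously there, and $H|_{J^+}$ is conjugate to the map induced by $\widehat H$ on $\M/\!\sim$. If no two external rays land at the same point, then $J^+$ is homeomorphic to the $3$-manifold $\M$.
\end{cor}

\begin{proof}
A hyperbolic splitting is dominated, so the three theorems apply.
\end{proof}

\begin{remark}
The Stable Multiplier Condition imposed in \cite{T} holds in every Carath\'eodory trivialization. Indeed, let $\xi\in\s^1$ satisfy $\xi^{d^n}=\xi$, and let $s\in\Sigma_0$ be the fixed point of $\sigma^n$ above it. Then $\Psi(s)$ is fixed by $H^n$, and $\partial_z\pi(\iota(s))\in E^s$ is an eigenvector of $DH^n$ with eigenvalue $\alpha_n(\xi)$. Also, by the uniqueness in Theorem \ref{thm:main1}, our model coincides with that of \cite{T} for the maps considered there.
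\end{remark}

\begin{thebibliography}{MNTU}

\bibitem[BS1]{BS1} E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. 103 (1991), 69--99.

\bibitem[BS2]{BS2} E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. II: Stable manifolds and recurrence}, J. Amer. Math. Soc. 4 (1991), 657--679.

\bibitem[BS6]{BS6} E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. VI: Connectivity of $J$}, Ann. of Math. 148 (1998), 695--735. Numbering as in arXiv:math/9612203.

\bibitem[BS7]{BS7} E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. VII: Hyperbolicity and external rays}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 455--497.

\bibitem[BV]{BV} S.~Bera and K.~Verma, \emph{Rigidity of the escaping set of polynomial automorphisms of $\C^2$}, arXiv:2601.07681.

\bibitem[BRT]{BRT} S.~Bonnot, R.~Radu and R.~Tanase, \emph{H\'enon mappings with biholomorphic escaping sets}, Complex Anal. Synerg. 3 (2017).

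\bibitem[FM]{FM} S.~Friedland and J.~Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem[Ha]{Ha} M.~Hakim, \emph{Attracting domains for semi-attractive transformations of $\C^p$}, Publ. Mat. 38 (1994), 479--499.

\bibitem[HOV]{HOV} J.~Hubbard and R.~Oberste-Vorth, \emph{H\'enon mappings in the complex domain I: The global topology of dynamical space}, Publ. Math. IH\'ES 79 (1994), 5--46.

\bibitem[LP1]{LP1} M.~Lyubich and H.~Peters, \emph{Classification of invariant Fatou components for dissipative H\'enon maps}, Geom. Funct. Anal. 24 (2014), 887--915.

\bibitem[LP2]{LP2} M.~Lyubich and H.~Peters, \emph{Structure of partially hyperbolic H\'enon maps}, J. Eur. Math. Soc. 23 (2021); arXiv:1712.05823.

\bibitem[LR]{LR} M.~Lyubich and J.~Robertson, \emph{The critical locus and rigidity of foliations of complex H\'enon maps}, preprint.

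\bibitem[Ma]{Ma} R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[MNTU]{MNTU} S.~Morosawa, Y.~Nishimura, M.~Taniguchi and T.~Ueda, \emph{Holomorphic dynamics}, Cambridge University Press, 2000.

\bibitem[Mu]{Mu} P.~Mummert, \emph{The solenoid and holomorphic motions for H\'enon maps}, arXiv:math/0611147.

\bibitem[RT]{RT} R.~Radu and R.~Tanase, \emph{A structure theorem for semi-parabolic H\'enon maps}, Adv. Math. 350 (2019); arXiv:1411.3824.

\bibitem[ST]{ST} M.~Shishikura and Tan Lei, \emph{An alternative proof of Ma\~n\'e's theorem on non-expanding Julia sets}, in: The Mandelbrot set, theme and variations, Cambridge University Press, 2000.

\bibitem[Sl]{Sl} Z.~S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991), 347--355.

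\bibitem[T]{T} R.~Tanase, \emph{Complex H\'enon maps and discrete groups}, Adv. Math. 295 (2016); arXiv:1503.03665.

\bibitem[U]{U} T.~Ueda, \emph{Local structure of analytic transformations of two complex variables, I}, J. Math. Kyoto Univ. 26 (1986), 233--261.

\end{thebibliography}

\end{document}
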